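\documentclass{amsart}

\usepackage{amssymb}
\usepackage{upgreek}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{theoremUnnumbered}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Gi}{\mathcal{C}^{<\infty}}
\newcommand{\Ginf}{\mathcal{C}^{\infty}}
\newcommand{\Gom}{\mathcal{C}^{\omega}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\upg}{\upgamma}
\newcommand{\upl}{\uplambda}
\newcommand{\upo}{\upomega}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\preceq}{\preccurlyeq}
\renewcommand{\succeq}{\succcurlyeq}

\begin{document}

\title{A short proof that Hardy fields have $\upo$-free extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

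\begin{abstract}
We give an elementary proof of the theorem of Aschenbrenner, van den Dries, and van der Hoeven that each Hardy field has a differentially algebraic Hardy field extension which is $\upo$-free, including the smooth and analytic versions. The proof rests on one estimate for a Riccati equation, obtained from a decreasing energy. It needs no valuation theory.
\end{abstract}

\pagestyle{plain}

\maketitle

\section*{Introduction}

\noindent
Let $H$ be a Hardy field and $f\in H$. The classical way to decide whether the solutions of
\begin{equation}\tag{$\ast$}\label{eq:ast}
4Y''+fY\ =\ 0
\end{equation}
oscillate is to compare $f$ with the germs
$$\frac{1}{\ell_0^2}+\frac{1}{(\ell_0\ell_1)^2}+\cdots+\frac{1}{(\ell_0\cdots\ell_n)^2}\qquad(\ell_0:=x,\ \ell_{n+1}:=\log\ell_n).$$
In the notation $g^\dagger:=g'/g$ and $\omega(z):=-2z'-z^2$, these are the germs $\omega(-\ell_n^{\dagger\dagger})$. Any $g\succ 1$ in $H$ yields in the same way a comparison germ $\omega(-g^{\dagger\dagger})$. The property of {\it $\upo$-freeness}\/ from [ADH, 11.7], defined in Section~\ref{sec:prelim} below, says that no element of $H$ is very close to all of these. This note gives a short proof of the following result of Aschenbrenner, van den Dries, and van der Hoeven~\cite[Theorem~7.14]{Con}:

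\begin{theoremUnnumbered}
Each Hardy field $H$ is contained in an $\upo$-free Hardy field that is differentially algebraic over $H$.
\end{theoremUnnumbered}

\noindent
Theorem~\ref{thm:main} adds that the extension can be taken to contain $\R$, to be Liouville closed, and to be smooth or analytic if $H$ is. The result goes back to the notes~\cite{IVP}; see also~\cite[Section~5.6]{Max}. It is the first step in the proof that all maximal Hardy fields are elementarily equivalent~\cite{Theory}, and the construction of amplitude and phase functions for~\eqref{eq:ast} in~\cite{Rev} also depends on it.

\medskip
\noindent
We take our starting point from~\cite{Con}. By Zorn, the task is to enlarge a Liouville closed $H\supseteq\R$ in which some $f$ violates $\upo$-freeness. The germs to be adjoined are the real and imaginary parts $\upl$, $\upg$ of $2y^\dagger$, for a suitable complex solution $y$ of~\eqref{eq:ast}. The difficulty is to show that they generate a Hardy field over $H$.

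In~\cite{Con} this is done by means of a transfinite sequence $(\ell_\rho)$ of iterated logarithms and the theory of the associated pseudocauchy sequences and cuts from [ADH, 11.5--11.8]. For each $\rho$ the equation is transported to another Hardy field by a change of variable, its solutions are bounded there using Gronwall's Lemma, and the bounds are transported back. Then $\upl$ is adjoined as a pseudolimit, giving an immediate extension of a henselian valued field. After a further estimate, $\upg$ is adjoined by filling a cut in the value group.

\medskip
\noindent
We replace all of this by two short arguments, which meet in the estimate
\begin{equation}\tag{E}\label{eq:E}
(\ell'/\upg)^\dagger\ \preceq\ \ell'\qquad\text{for all $\ell\in H$ with $\ell>\R$.}
\end{equation}
First, \eqref{eq:E} holds because an explicit energy decreases. Second, each $h\in H^\times$ has an antiderivative $b$ tending to $0$ or $\pm\infty$, and \eqref{eq:E} for $\ell=\log\big|\log|b|\big|$ determines $(h/\upg)^\dagger$ up to asymptotic equivalence. This compares both $\upl$ and $\upg$ with all of $H$, and shows that every nonzero polynomial in $\upl$, $\upg$ over $H$ has a dominant term. The energy is of a classical kind, credited in the remark after Lemma~\ref{lem:energy}. What is new here is its use for this problem, and the observation that \eqref{eq:E} alone suffices.

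Section~\ref{sec:prelim} has the definitions and the only result on Hardy fields that we quote: they can be extended by algebraic germs, exponentials, and antiderivatives. We prove \eqref{eq:E} in Section~\ref{sec:riccati} and derive the theorem from it in Section~\ref{sec:ext}.

\subsection*{Notations and conventions}
Throughout, $m,n\in\N=\{0,1,2,\dots\}$. Germs are taken at $+\infty$, and $x$ is the germ of the identity function. For real germs $g$, $h$, the inequalities $g<h$ and $g\leq h$ are to hold pointwise, eventually. We write $g\preceq h$ (or $h\succeq g$) if $|g|\leq c|h|$ for some real $c>0$. If $h$ is eventually nonzero, then $g\prec h$ (or $h\succ g$) means $g/h\to 0$, and $g\sim h$ means $g/h\to 1$.

\section{Preliminaries on Hardy Fields}\label{sec:prelim}

\noindent
In this section we fix terminology and state the classical facts that we use.

\subsection*{Hardy fields}
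Let $\Gi$ be the differential ring of real germs that have, for each $n$, an $n$ times continuously differentiable representative. The smooth germs and the analytic germs form differential subrings $\Ginf$ and $\Gom$. {\it In the rest of this note $\A$ is any one of $\Gi$, $\Ginf$, $\Gom$.}\/ An element of $\A$ that is eventually nonzero is a unit of $\A$.

A {\it Hardy field}\/ is a differential subring $H$ of $\Gi$ which is a field. Each element of $H$ has eventually constant sign. So does its derivative, and hence each element of $H$ has a limit in $\R\cup\{\pm\infty\}$. In particular, for $g\in H$ and $h\in H^\times$ we have $g\prec h$ or $g\succeq h$. We put $H^{>\R}:=\{\ell\in H:\ell\to+\infty\}$. Note that $\ell'>0$ for $\ell\in H^{>\R}$, and that $q'<0$ for $q\in H$ with $0<q\prec 1$.

A Hardy field $L\supseteq H$ is {\it differentially algebraic}\/ ({\it $\operatorname{d}$-algebraic}\/) over $H$ if for each $y\in L$ the germs $y,y',y'',\dots$ are algebraically dependent over $H$. This holds if $L$ has finite transcendence degree over $H$, and it is transitive in towers; see [ADH, 4.1]. For the next result, see \cite{Bou,Rob,Ros}.

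\begin{prop}\label{prop:classical}
Let $H$ be a Hardy field and $h\in H$. Then $H$ has a real closed Hardy field extension that is algebraic over $H$. Moreover, $H(e^h)$ is a Hardy field, and so is $H(b)$ for each antiderivative $b$ of $h$.
\end{prop}

\noindent
These extensions are $\operatorname{d}$-algebraic over $H$. They lie in $\A$ if $H$ does; for the real closure, apply the Implicit Function Theorem to minimal polynomials.

A Hardy field $H\supseteq\R$ is {\it Liouville closed}\/ if it is real closed and contains the exponentials and antiderivatives of its elements. It then contains $x$, and $\log|h|$ for all $h\in H^\times$, and each of its elements has the form $h^\dagger$ with $h\in H^\times$.

\subsection*{The definition of $\upo$-freeness}
A Hardy field $H$ is {\it ungrounded}\/ if for each $g\succ 1$ in $H$ there is an $h\succ 1$ in $H$ with $h^\dagger\prec g^\dagger$. It is {\it $\upo$-free}\/ if it is ungrounded and for each $f\in H$ there is a $g\succ 1$ in $H$ with
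$$f-\omega(-g^{\dagger\dagger})\ \succeq\ (g^\dagger)^2.$$
This is the first-order form of the notion [ADH, 11.7.8], which serves as the definition in~\cite{Con} as well.\footnote{The minus sign in front of $g^{\dagger\dagger}$ is missing where the definition is recalled in \cite[Section~1]{Con}. It is present in the germs $\upo_\rho=\omega(-\ell_\rho^{\dagger\dagger})$ with which that paper works. The further requirement of being $H$-asymptotic is met by every Hardy field.} A Liouville closed $H\supseteq\R$ is ungrounded: take $h=\log|g|$, so that $h^\dagger=g^\dagger/h$. Hence if such an $H$ is not $\upo$-free, then some $f\in H$ satisfies
\begin{equation}\label{eq:witness}
f-\omega(-\ell^{\dagger\dagger})\ \prec\ (\ell^\dagger)^2\qquad\text{for all $\ell\in H^{>\R}$.}
\end{equation}

\section{A Decreasing Energy for the Riccati Equation}\label{sec:riccati}

\noindent
{\it In this section $f\in\A$.}\/ We introduce the germs $\upl$, $\upg$, and show that \eqref{eq:witness} implies the estimate \eqref{eq:E}.

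\subsection*{The germs $\upl$ and $\upg$}
Take real solutions $y_1$, $y_2$ of \eqref{eq:ast} whose (constant) Wronskian $y_1y_2'-y_1'y_2$ equals $1$. Their germs lie in $\A$, by the regularity of solutions of linear differential equations. The function $y:=y_1+iy_2$ has no zeros, and $z:=2y'/y$ satisfies the Riccati equation $2z'=-z^2-f$. Put
$$\upl\ :=\ \operatorname{Re}z,\qquad \upg\ :=\ \operatorname{Im}z\ =\ 2/(y_1^2+y_2^2).$$
Then $\upl,\upg\in\A$ and $\upg>0$, and the imaginary and real parts of the Riccati equation read
\begin{equation}\label{eq:system}
\upg'\ =\ -\upl\upg,\qquad 2\upl'\ =\ \upg^2-\upl^2-f.
\end{equation}

\subsection*{The estimate}
We compare $\upg$ with another positive germ $g$.

\begin{lemma}\label{lem:energy}
Let $g\in\Gi$, $g>0$, and set $q:=\big(f-\omega(-g^\dagger)\big)/g^2$. If $q\geq 0$ and $q'\leq 0$, then $(g/\upg)^\dagger\preceq g$.
\end{lemma}

\begin{proof}
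With $\mu:=-g^\dagger$, the definition of $q$ gives
$$g'\ =\ -\mu g,\qquad 2\mu'\ =\ qg^2-\mu^2-f.$$
Put $w:=(g/\upg)^\dagger=\upl-\mu$. In view of \eqref{eq:system} we have
$$2w'+(\upl+\mu)w\ =\ \upg^2-qg^2,\qquad (g\upg)^\dagger\ =\ -(\upl+\mu),$$
and therefore
$$\left(\frac{w^2}{g\upg}\right)'\ =\ w\,\frac{\upg}{g}-wq\,\frac{g}{\upg},\qquad
\left(\frac{\upg}{g}\right)'\ =\ -w\,\frac{\upg}{g},\qquad
\left(q\,\frac{g}{\upg}\right)'\ =\ wq\,\frac{g}{\upg}+q'\,\frac{g}{\upg}.$$
Adding these, we see that the energy
$$E\ :=\ \frac{w^2}{g\upg}+\frac{\upg}{g}+q\,\frac{g}{\upg}$$
satisfies $E'=q'g/\upg\leq 0$, so $E$ is eventually bounded above. Since $q\geq 0$, we also have $E\geq(w^2+\upg^2)/(g\upg)\geq 2|w|/g$. Thus $w\preceq g$.
\end{proof}

\begin{remark}
Here is the origin of $E$ (not used later). The germs $r:=\upg^{-1/2}$ and $s:=g^{-1/2}$ satisfy $4r''+fr=r^{-3}$ and $4s''+fs=qs^{-3}$, and
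$$E\ =\ 4(r's-rs')^2+(s/r)^2+q(r/s)^2.$$
For constant $q$ this is the invariant of Ermakov~\cite{Erm} and Lewis~\cite{Lewis}, as generalized by Ray and Reid~\cite{RR}. Deriving the monotonicity of an energy from that of a coefficient is the device behind the Sonin--P\'olya theorem~\cite[\S7.31]{Sz}. It suits Hardy fields, where every coefficient is eventually monotone.
\end{remark}

\begin{prop}\label{prop:estimate}
Suppose $f$ lies in a Hardy field $H$ and satisfies \eqref{eq:witness}. Then \eqref{eq:E} holds.
\end{prop}

\begin{proof}
Let $\ell\in H^{>\R}$, and put $g:=\ell'>0$, $\mu:=-g^\dagger$, and $u:=\ell^\dagger=g/\ell$. Then $-\ell^{\dagger\dagger}=-u^\dagger=\mu+u$, so $u'=-\mu u-u^2$ and
$$\omega(-\ell^{\dagger\dagger})\ =\ \omega(\mu)-2u'-2\mu u-u^2\ =\ \omega(\mu)+u^2.$$
Thus \eqref{eq:witness} says that $f-\omega(\mu)\sim u^2$, that is,
$$q\ :=\ \big(f-\omega(\mu)\big)/g^2\ \sim\ 1/\ell^2.$$
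So $0<q\prec 1$, and as $q\in H$, this gives $q'<0$. Now apply Lemma~\ref{lem:energy}.
\end{proof}

\section{From the Estimate to $\upo$-free Extensions}\label{sec:ext}

\noindent
In this section we show that \eqref{eq:E} controls all polynomials in $\upl$ and $\upg$, and then prove the theorem.

\subsection*{Dominant terms}
{\it In this subsection $H\supseteq\R$ is a Liouville closed Hardy field, $\upg>0$ is any germ in $\Gi$ satisfying \eqref{eq:E}, and $\upl:=-\upg^\dagger$.}

\begin{lemma}\label{lem:compare}
Let $h\in H^\times$ and $a\in H$. Then:
\begin{enumerate}
\item[\textup{(i)}] $(h/\upg)^\dagger\sim k'$ for some $k\succ 1$ in $H$;
\item[\textup{(ii)}] $h\prec\upg$ or $h\succ\upg$;
\item[\textup{(iii)}] $\upl-a\sim c$ for some $c\in H^\times$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $b\in H$ with $b'=h$. If $b$ has a finite limit, subtract this limit from $b$. Then $b\neq 0$, and $|b|$ tends to $0$ or to $+\infty$. Hence $k:=\log|b|\in H$ satisfies $k\succ 1$, and $\ell:=\log|k|\in H^{>\R}$. We have $k'=b^\dagger\neq 0$ and $\ell'=k^\dagger\prec k'$, and $h=bk\ell'$. So by \eqref{eq:E},
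$$(h/\upg)^\dagger\ =\ k'+\ell'+(\ell'/\upg)^\dagger\ \sim\ k'.$$
This proves (i). Since $|k|\to+\infty$, l'H\^opital's Rule now gives $\log|h/\upg|\sim k$. Thus $\log|h/\upg|$ tends to $-\infty$ or to $+\infty$, which is (ii). For (iii), apply (i) to an $h$ with $h^\dagger=-a$, so that $(h/\upg)^\dagger=\upl-a$.
\end{proof}

\noindent
The passage from here to arbitrary polynomials is the usual one over a real closed field.

\begin{prop}\label{prop:dominant}
For each nonzero $P\in H[Y,Z]$ there are $c\in H^\times$ and $n$ such that $P(\upl,\upg)\sim c\upg^n$.
\end{prop}

\begin{proof}
A nonzero $Q\in H[Y]$ is the product of an element of $H^\times$ and factors of the form $Y-a$ or $(Y-a)^2+b^2$, with $a,b\in H$. Lemma~\ref{lem:compare}(iii) gives $c\in H^\times$ with $\upl-a\sim c$. Then also $(\upl-a)^2+b^2\sim c^2+b^2$, because $(\upl-a)^2-c^2\prec c^2\leq c^2+b^2$. Hence $Q(\upl)$ is asymptotic to an element of $H^\times$.

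Now write $P=\sum_{n\in I}Q_n(Y)Z^n$ with $I\subseteq\N$ finite and nonempty and all $Q_n\neq 0$, and take $c_n\in H^\times$ with $Q_n(\upl)\sim c_n$. For $m<n$ in $I$ we have
$$\left|\frac{c_m\upg^m}{c_n\upg^n}\right|\ =\ (h/\upg)^{n-m}\qquad\text{where $h:=|c_m/c_n|^{1/(n-m)}\in H^\times$,}$$
and this tends to $0$ or to $+\infty$ by Lemma~\ref{lem:compare}(ii). So there is an $n\in I$ with $c_m\upg^m\prec c_n\upg^n$ for all other $m\in I$, and then $P(\upl,\upg)\sim c_n\upg^n$.
\end{proof}

\subsection*{Proof of the main theorem}
Recall that $\A$ is $\Gi$, $\Ginf$, or $\Gom$. The case $\A=\Gi$ of the following contains the theorem of the introduction.

\begin{theorem}\label{thm:main}
Let $H_0\subseteq\A$ be a Hardy field. Then there is an $\upo$-free Hardy field $H$ with $H_0\subseteq H\subseteq\A$ which is $\operatorname{d}$-algebraic over $H_0$, contains $\R$, and is Liouville closed \textup{(}hence contains $\R(x)$ and is closed under logarithms\textup{)}.
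\end{theorem}

\begin{proof}
By Zorn, take $H$ maximal among the $\operatorname{d}$-algebraic Hardy field extensions of $H_0$ inside $\A$. By transitivity, $H$ has no proper $\operatorname{d}$-algebraic Hardy field extension inside $\A$. So by Proposition~\ref{prop:classical}, $H$ contains $\R$ (the antiderivatives of $0$) and is Liouville closed.

Suppose $H$ is not $\upo$-free. Take $f\in H$ satisfying \eqref{eq:witness}, and let $\upl,\upg\in\A$ be the germs associated to $f$ in Section~\ref{sec:riccati}. By \eqref{eq:system} we have $\upl=-\upg^\dagger$, and the subring $H[\upl,\upg]$ of $\A$ is closed under differentiation. By Propositions~\ref{prop:estimate} and~\ref{prop:dominant}, for each nonzero $P\in H[Y,Z]$ the germ $P(\upl,\upg)$ is eventually nonzero, and so is a unit of $\A$. Hence $\upl$, $\upg$ are algebraically independent over $H$, and $H[\upl,\upg]$ has a fraction field $H(\upl,\upg)$ inside $\A$, which is closed under differentiation by the Quotient Rule. Thus $H(\upl,\upg)$ is a Hardy field of transcendence degree $2$ over $H$. It is a proper $\operatorname{d}$-algebraic extension of $H$ inside $\A$, a contradiction.
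\end{proof}

\noindent
In particular, a Hardy field without proper $\operatorname{d}$-algebraic Hardy field extensions is $\upo$-free. So are all maximal Hardy fields, all maximal smooth Hardy fields, and all maximal analytic Hardy fields.

\end{document}
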